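\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Polar images of normal cycles and their densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutertre expressed the Lipschitz-Killing measures of a definable set as mean weighted volumes of polar images. We prove this formula for every compact set that admits a normal cycle, and its infinitesimal version at every point of every WDC set. For definable sets, we show that the mean densities of the polar images of each stratum, weighted or not, are locally Lipschitz along the strata of a Lipschitz stratification. They can jump along the strata of a Verdier stratification, which answers a question of Dutertre.
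\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\R^n$ be a smooth compact submanifold and let $P$ be a generic linear space of dimension $q+1$. The critical points of the orthogonal projection $\pi_P:X\to P$ form the polar variety $\Sigma_P$, and its critical values form the polar image $\Delta_P$. Almost every point $y$ of $\Delta_P$ has a weight $\alpha_P(y)$, given by Morse indices on an affine section of $X$. Langevin and Shifrin \cite{LS} discovered that the weighted volume of $\Delta_P$, averaged over $P$, is a total Lipschitz-Killing curvature of $X$.

Dutertre \cite{Du} extended this to compact sets definable in an o-minimal structure. His main theorem states that the Lipschitz-Killing measures $\Lambda_q(X,-)$ satisfy
\begin{equation}\label{I1}
\Lambda_q(X,U)=c_{n,q}\int_{G_n^{q+1}}\int_{\pi_P(\Sigma_P\cap U)}\alpha_P\,d\Ha^q\,dP
\end{equation}
for every open set $U$. He also obtained the infinitesimal formula
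\begin{equation}\label{I2}
\lim_{r\to0}\frac{\Lambda_q(X,B_r)}{b_qr^q}=\int_{G_n^{q+1}}\Theta(P)\,dP,
\end{equation}
where $\Theta(P)$ is the weighted density of the polar image of the germ $(X,0)$. The proofs rest on Whitney stratifications and on the generic fold structure of the projections.

Lipschitz-Killing measures exist for many sets that have no such structure. They are defined whenever $X$ admits a normal cycle in the sense of Fu \cite{Fu94}. This is the case for the WDC sets of Pokorn\'y and Rataj \cite{PR}, which include the compact sets of positive reach, their transversal unions and the boundaries of convex bodies.

We first remove the tameness hypothesis from (\ref{I1}). The formula holds for \emph{every} compact set with a normal cycle and every Borel set $U$ (Theorem \ref{Global}). It holds in fact for every Legendrian rectifiable current, closed or not, and it has a counterpart for absolute curvatures. The weight is read on the normal cycle. It coincides with Dutertre's weight for definable sets (Lemma \ref{SameWeight}), and for WDC sets it is still a half-sum of jumps of Euler characteristics (Proposition \ref{Morse}).

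Formula (\ref{I2}) cannot hold in the same generality, because its left-hand side need not exist (Remark \ref{NoLimit}). We prove it at \emph{every} point of \emph{every} WDC set (Theorem \ref{Local}). In this case $\Theta$ is obtained as a limit in measure on the Grassmannian, and we do not claim pointwise convergence. In the definable case we prove (\ref{I2}) with arbitrary definable multiplicities, and also without weights.

This last refinement has consequences for real equisingularity. For a stratified definable set, the right-hand side of (\ref{I2}) at a point $z$ is a sum of terms $L_q^\loc(X,S,z)$, one for each stratum $S$. By \cite{Du} and the theorems of Comte and Merle \cite{CM} and Nguyen and Valette \cite{NV}, the sum is locally Lipschitz along the strata of a Verdier stratification. Teissier's theorem on complex polar multiplicities \cite{Te} applies to each stratum separately. Dutertre showed that the single term $L_q^\loc(\overline S,S,-)$ is as regular as the sum along a stratum of depth one in $\overline S$, and asked whether the depth assumption is needed. We show that it is: in depth two the term can be discontinuous along a Verdier stratum, in all the nontrivial dimensions (Theorem \ref{Jump}). On the other hand, along the strata of a Lipschitz stratification in Mostowski's sense, each term is locally Lipschitz in any depth, and so is the mean unweighted density of the polar images of each stratum (Theorem \ref{Lip}).

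Let us mention other related work. For convex bodies, (\ref{I1}) is a classical projection formula \cite{Sch}, and densities on flags like those of Section 3 occur in \cite{HRW}. Absolute curvature measures go back to Santal\'o and Baddeley \cite{Ba}. Z\"ahle, Rother and Rataj studied them for sets of positive reach and their unions (see \cite{Za,RZbook}), and we claim no novelty for the absolute form of (\ref{I1}) in those cases. Projections of Legendrian cycles were studied by Bernig \cite{Be06}. Our treatment of WDC sets relies on the dimension estimates of Fu, Pokorn\'y and Rataj \cite{FPR}. The use of thin neighborhoods of discriminants in Section 5 is in the spirit of \cite{NV}.

We assume $n\ge2$ and $0\le q\le n-1$, since for $q=n$ the formulas are definitions. Our notation is as follows:
\begin{itemize}
\item $s_k$ and $b_k$ are the volumes of the unit sphere and the unit ball of dimension $k$, and $B_r$ is the closed ball of radius $r$ about $0$;
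\item $a_{n,q}=\binom{n-1}{q}/s_{n-q-1}$ and, by the duplication formula,
$$c_{n,q}:=\frac{2s_{n-1}}{s_q}\,a_{n,q}=\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac q2+1)\Gamma(\frac{n-q+1}2)};$$
\item $G_V^k$ is the Grassmannian of $k$-planes in $V$, with its invariant \emph{probability} measure, $G_n^k=G_{\R^n}^k$ and $G=G_n^{q+1}$;
\item $\pi_V$ is the orthogonal projection onto $V$, and $v^*=\langle v,\cdot\rangle$;
\item $\Ha^k$ is the Hausdorff measure, and ``$k$-rectifiable'' means countably $(\Ha^k,k)$-rectifiable;
\item ``cst'' is a nonzero constant depending only on the dimensions.
\end{itemize}

Section 2 collects the background. The global formula is proved in Section 3 and the infinitesimal one in Section 4. Section 5 studies the behavior along strata.

\section{Legendrian currents, definable sets and WDC sets}
We use without further reference the area and coarea formulas, and the slicing and compactness theorems for integral currents \cite{Fe}.

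\subsection{Legendrian currents and their curvature measures}
Let $V$ be an oriented Euclidean space and let $\tau\subset V\times V$ be an oriented subspace with $\dim\tau=\dim V$. Determinants of maps $\tau\to V$ are computed in positive orthonormal bases. For a subspace $E\subset V$, we define $\kappa_q(\tau)$ and $J(\tau,E)$ by
$$\det\big((a,b)\mapsto ta+b\big)=\sum_q\kappa_q(\tau)t^q,\qquad J(\tau,E)=\det\big((a,b)\mapsto\pi_Ea+\pi_{E^\perp}b\big).$$

\begin{lemma}\label{LinAlg}
We have $\binom{\dim V}{q}\int_{G_V^q}J(\tau,E)\,dE=\kappa_q(\tau)$. Moreover, let $V=\R e\oplus V'$ be an orthogonal decomposition with $|e|=1$, and let $\tau'\subset V'\times V'$.
\begin{enumerate}
\item If $\tau=\R(e,0)\oplus\tau'$ and $e\notin E^\perp$, then $J(\tau,E)=|\pi_Ee|^2J(\tau',E\cap V')$.
\item If $\tau=\R(0,e)\oplus\tau'$ and $e\notin E$, then $J(\tau,E)=|\pi_{E^\perp}e|^2J(\tau',\pi_{V'}E)$.
\end{enumerate}
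\end{lemma}
\begin{proof}
By multilinearity in the rows, $\kappa_q(\tau)$ is the sum of the $J(\tau,E)$ over the coordinate $q$-planes of any orthonormal basis. Averaging over the bases gives the first claim.

In (1), set $t=|\pi_Ee|$. The case $t=1$ is clear. Otherwise write $e_1=\pi_Ee/t=te+t'f$, with $f$ a unit vector of $V'$. Then $E=\R e_1\oplus(E\cap V')$ and $f_1=-t'e+tf\in E^\perp$. Compose the map defining $J(\tau,E)$ with the plane rotation taking $(e_1,f_1)$ to $(e,f)$. The result sends $(e,0)$ to $te$. On $\tau'$, its $V'$-component is the map defining $J(\tau',E\cap V')$, with the $f$-coordinate multiplied by $t$. This proves (1). Exchanging the two factors, and $E$ with $E^\perp$, gives (2).
\end{proof}

We write $\xi=(x,u)$ for a point of $\R^n\times S^{n-1}$, and orient $u^\perp$ by $\R^n=\R u\oplus u^\perp$.

\begin{definition}
A \emph{Legendrian current} $T=(W,\tau,i)$ consists of an $(n-1)$-rectifiable Borel set $W\subset\R^n\times S^{n-1}$ of locally finite measure, a Borel orientation of its approximate tangent spaces $\tau_\xi$, and a locally integrable Borel function $i:W\to\mathbb Z$. We require that, almost everywhere, $\tau_\xi\subset u^\perp\times u^\perp$ and $\tau_\xi$ is Lagrangian, i.e. $\langle a,b'\rangle=\langle a',b\rangle$ for $(a,b),(a',b')\in\tau_\xi$. For a bounded Borel set $U\subset\R^n$, we set
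\begin{align*}
\Lambda_q(T,U)&=\frac1{s_{n-q-1}}\int_{W\cap\{x\in U\}}i\,\kappa_q(\tau_\xi)\,d\xi=a_{n,q}\int_{W\cap\{x\in U\}}\int_{G^q_{u^\perp}}i\,J(\tau_\xi,E)\,dE\,d\xi,
\end{align*}
where $d\xi=d\Ha^{n-1}$. The absolute curvature measure $\Lambda_q^\abs(T,U)$ is obtained by replacing $iJ$ with $|iJ|$.
\end{definition}

We view $T$ as the current of integration over $W$ with multiplicity $i$. Every locally integral $(n-1)$-cycle that annihilates the contact form is a Legendrian current \cite[Theorem 2.2]{RZ}.

A compact set $X$ \emph{admits a normal cycle} if there is a compactly supported Legendrian current $N(X)$ without boundary such that, for almost all $(v,t)\in S^{n-1}\times\R$, its support contains no $(x,v)$ with $v^*(x)=t$, and
\begin{equation}\label{NC}
\chi(X\cap\{v^*\ge t\})=\sum_{\xi=(x,v)\in W,\ v^*(x)\ge t}i(\xi)\sgn\kappa_0(\tau_\xi).
\end{equation}
This current is unique (see \cite{Fu94} and \cite[Section 4]{PR}), and $\Lambda_q(X,-)=\Lambda_q(N(X),-)$ by definition.

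For $Q\in G_n^q$, let $\omega_Q$ be the $(n-1)$-form whose value on vectors $(a_l,b_l)$ at $(x,u)$ is
$$\det\big(\pi_{Q^\perp}u,\ \pi_Qa_1+\pi_{Q^\perp}b_1,\ldots,\pi_Qa_{n-1}+\pi_{Q^\perp}b_{n-1}\big).$$
By Lemma \ref{LinAlg}(2), for $\tau\subset u^\perp\times u^\perp$ and $u\notin Q$,
\begin{equation}\label{omega}
\omega_Q(\tau)=|\pi_{Q^\perp}u|^2\,J(\tau,\pi_{u^\perp}Q).
\end{equation}

\subsection{Definable sets}\label{Def}
We fix an o-minimal structure on the real field. Consider a definable family of subsets of a fixed ball, all of dimension at most $d$. There is a constant $C$ such that, for $0<\eta\le1$, each member has at most $C$ connected components, is covered by $C\eta^{-d}$ balls of radius $\eta$, and meets any ball of radius $\eta$ in a set of $\Ha^d$-measure at most $C\eta^d$. Also, the frontier of a nonempty definable set has smaller dimension than the set. See \cite{vdD,YC}.

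We call $T$ \emph{definable} if, up to a null set, $W$ is a definable $C^2$ manifold on which $\tau$ and $i$ are continuous. We then always take $W$ definable.

Let $X$ be a closed definable set with a finite definable Whitney stratification of class $C^3$, and let $S$ be a stratum of dimension $d_S<n$. Let $M_S$ be its unit normal bundle. For $(x,u)\in M_S$, let $K$ be the symmetric endomorphism of $T_xS$ given by the tangential derivative of a normal field extending $u$. Put $N=u^\perp\cap(T_xS)^\perp$. We orient the tangent space of $M_S$ by its parametrization
\begin{equation}\label{param}
u^\perp\ni w\mapsto(\pi_{T_xS}w,\ K\pi_{T_xS}w+\pi_Nw).
\end{equation}
Let $T^S$ be $M_S$ with the normal Morse index $i(x,u)={\rm ind}_{\rm nor}(-u^*,X,x)$ as multiplicity. The degenerate normals form the set
$$D_S=M_S\cap\bigcup_{S'\ne S}\overline{M_{S'}},$$
of dimension at most $n-2$, and $i$ is constant on each component of $M_S\setminus D_S$ \cite[Part I, 7.5]{GM}. So $T^S$ is definable. If $X$ is compact, then $N(X)=\sum_ST^S$ and $\Lambda_q(X,-)$ is the measure used in \cite{Du}; see \cite{Fu94,BK,Be07}.

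\subsection{WDC sets}\label{WDC}
A compact set $X$ is \emph{WDC} if $X=f^{-1}(0)$, where $f=g-h\ge0$ is proper, $g$ and $h$ are convex on $\R^n$, and for some $c>0$ the Clarke subdifferential satisfies $|\zeta|\ge c$ whenever $\zeta\in\partial f(x)$ and $0<f(x)<c$. Such an $f$ is called an aura. Put $\mathbf n(x,\zeta)=(x,\zeta/|\zeta|)$. We need the following facts.
\begin{itemize}
\item[(W1)] For any difference $f$ of convex functions, there is a unique locally integral Lagrangian $n$-cycle $\D(f)$ in $\R^n\times\R^n$, with support proper over the first factor, such that $\D(f)(\phi\,dx)=\int\phi(x,\nabla f(x))dx$ for all test functions $\phi$. It is supported in the graph of $\partial f$ \cite{Fu89,PR}.
\item[(W2)] If $f$ is an aura for $X$, then $X$ admits a normal cycle. Up to a universal sign, $N(X)=\mathbf n_*\partial\big(\D(f)\llcorner(X\times\R^n)\big)$ \cite{PR}. This boundary is supported in $\{|\zeta|\ge c\}$.
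\item[(W3)] The set $\mathcal N=\{\mathbf n(x,\zeta):x\in X,\ \zeta\in\partial f(x),\ |\zeta|\ge c/3\}$ has Hausdorff dimension at most $n-1$ \cite[Section 3]{FPR}.
\item[(W4)] For a convex body in $\R^n$, consider the pairs $(e,u)$ of unit vectors such that the face with outer normal $e$ contains a segment of direction $u$. They form a set of Hausdorff dimension at most $n-2$ \cite[Theorem A]{FPR}.
\end{itemize}

\section{Curvature measures and polar images of Legendrian currents}
In this section $T=(W,\tau,i)$ is any Legendrian current.

\begin{definition}
For $P\in G$, let $W_P=\{(x,u)\in W:u\in P\}$. The \emph{polar set} $\Sigma_P$ is the image of $W_P$ under $(x,u)\mapsto x$, and the \emph{polar image} is $\Delta_P=\pi_P(\Sigma_P)$. A point $(x,u)\in W_P$ \emph{lies over} $\pi_Px$. For $\xi\in W_P$ we write $J(\xi,P)=J(\tau_\xi,P\cap u^\perp)$.
\end{definition}

\begin{proposition}\label{Exchange}
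For almost all $P$, the sets $W_P$, $\Sigma_P$ and $\Delta_P$ are $q$-rectifiable. For every Borel function $w\ge0$,
$$\int_G\int_P\sum_{\xi\in W_P\text{ over }y}w(\xi,P)\,d\Ha^q(y)\,dP=\frac{s_q}{s_{n-1}}\int_W\int_{G^q_{u^\perp}}w(\xi,E\oplus\R u)\,|J(\tau_\xi,E)|\,dE\,d\xi.$$
\end{proposition}
\begin{proof}
For $M\subset\R^n\times S^{n-1}$, let $\widetilde M=\{(\xi,P)\in M\times G:u\in P\}$. This is the restriction to $M$ of a smooth bundle with fibers $G^q_{u^\perp}$. Note that
$$n-1+\dim G^q_{n-1}=q+\dim G.$$
If $M$ is $\Ha^{n-1}$-null, then $\widetilde M$ is null in this dimension. By Eilenberg's inequality \cite[2.10.25]{Fe}, its fiber over almost every $P$ is $\Ha^q$-null. So we may discard null sets, and assume that $W$ is a countable disjoint union of Borel subsets $W_j$ of $C^1$ manifolds $M_j$, with $T_\xi M_j=\tau_\xi\subset u^\perp\times u^\perp$ for $\xi\in W_j$.

Apply the coarea formula to $\widetilde M_j\to G$. Almost every fiber is, up to an $\Ha^q$-null set, a $C^1$ manifold of dimension $q$, which gives the rectifiability. On each such fiber, apply the area formula to $\xi\mapsto\pi_Px$.

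Let us compute the product of the two Jacobians at $(\xi,P)$, with $\xi\in W_j$ and $P=E\oplus\R u$. We have $T_PG=\Hom(P,P^\perp)$. Differentiating $\pi_Pu=u$ gives
$$T_{(\xi,P)}\widetilde M_j=\{(a,b,A):(a,b)\in\tau_\xi,\ Au=\pi_{P^\perp}b\}\simeq\tau_\xi\oplus\Hom(E,P^\perp).$$
Since $a\perp u$, we have $\pi_Pa=\pi_Ea$. The product of the Jacobians is therefore the absolute determinant of $(a,b,A)\mapsto(\pi_Ea,A)$, that is, of
\begin{equation}\label{Jac}
(a,b,A_{|E})\mapsto(\pi_Ea,\ \pi_{P^\perp}b,\ A_{|E}).
\end{equation}
With respect to $dE\,d\xi$, this is ${\rm cst}\,|J(\tau_\xi,E)|$. To find the constant, take $W=\{(u,u):u\in S^{n-1}\}$ and $w=1$. The left-hand side is then $s_q$, and the double integral on the right is $s_{n-1}$.
\end{proof}

The next lemma takes the place of the study of folds and double points.

\begin{lemma}\label{Injective}
For almost all $P$ and $\Ha^q$-almost all $y\in\Delta_P$, there is exactly one $x\in\Sigma_P$ with $\pi_Px=y$. The points of $W_P$ over $y$ are among $(x,\nu)$ and $(x,-\nu)$, where $\nu$ is an approximate unit normal to $\Delta_P$ at $y$ in $P$, and $J\ne0$ at these points.
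\end{lemma}
\begin{proof}
The claim on $J$ follows from Proposition \ref{Exchange}, with $w$ the indicator function of $\{J=0\}$. We keep the notation of its proof and let $Q$ run through a countable dense subset of $G_n^q$. Consider the $C^1$ maps
$$\widetilde M_j\to G\times Q,\qquad(\xi,P)\mapsto(P,\pi_Q\pi_Px).$$
By (\ref{Jac}), a point $(\xi,P)$ with $\xi\in W_j$ is regular as soon as $J(\xi,P)\ne0$ and $\pi_Q$ is injective on $P\cap u^\perp$. Cover the regular sets by countably many open sets on which these maps are invertible, and call the inverses $(P,y')\mapsto\xi(P,y')$ \emph{branches}. For fixed $P$, the map $y'\mapsto\pi_Px(P,y')$ parametrizes a $C^1$ hypersurface of $P$, which is normal to $u$ wherever $\xi\in W_j$. These hypersurfaces cover almost all of $\Delta_P$, which gives the claim on the normal.

Two points of $W_P$ over the same $y$, at which $J\neq0$, are the values at one point $(P,y')$ of two branches $\xi^1,\xi^2$ with the same $Q$. Fix two such branches. The derivative of the $C^1$ map $\pi_P(x^1-x^2)$ vanishes almost everywhere on its zero set. Take a zero where the derivative vanishes, and where $\xi^1$ and $\xi^2$ lie in their respective sets $W_j$.

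The derivative in $y'$ shows that the two hypersurfaces are tangent, so $u^2=\pm u^1$. The derivative in a direction $A\in T_PG$ gives
$$\dot\pi_P(x^1-x^2)+\pi_P(\dot x^1-\dot x^2)=0.$$
Both $\dot x^1$ and $\dot x^2$ are orthogonal to $u^1$, and $\dot\pi_P$ is symmetric with $\dot\pi_Pu^1=Au^1$. Taking the scalar product with $u^1$, we get $\langle Au^1,x^1-x^2\rangle=0$ for all $A$. Since $x^1-x^2\in P^\perp$, it follows that $x^1=x^2$.

Hence the parameters $(P,y')$ at which the two branches contradict the lemma form a null set. For almost all $P$, the corresponding $y'$ form a null set, whose image in $P$ is $\Ha^q$-null. There are only countably many pairs of branches.
\end{proof}

\begin{definition}
For $\xi\in W_P$, set $\iota_P(\xi)=i(\xi)\sgn J(\xi,P)$, and set $\iota_P=0$ off $W_P$. For $P,y,x,\nu$ as in Lemma \ref{Injective}, the \emph{weights} of $y$ are
$$\alpha_P(y)=\tfrac12\big(\iota_P(x,\nu)+\iota_P(x,-\nu)\big),\qquad\alpha_P^\abs(y)=\tfrac12\big(|\iota_P(x,\nu)|+|\iota_P(x,-\nu)|\big).$$
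The \emph{polar measure} is $\mu_P(T,U)=\int_{\pi_P(\Sigma_P\cap U)}\alpha_P\,d\Ha^q$. We define $\mu_P^\abs$ likewise.
\end{definition}

\begin{theorem}\label{Global}
Let $T$ be a Legendrian current, for instance the normal cycle of any compact set that admits one. For every bounded Borel set $U\subset\R^n$,
$$\Lambda_q(T,U)=c_{n,q}\int_G\int_{\pi_P(\Sigma_P\cap U)}\alpha_P\,d\Ha^q\,dP,$$
and the integral converges absolutely. The same formula holds for $\Lambda_q^\abs$ and $\alpha_P^\abs$. More generally, for every bounded Borel function $\phi(x,P)$ with bounded support,
\begin{equation}\label{Flag}
c_{n,q}\int_G\int\phi(x,P)\,d\mu_P(T,x)\,dP=a_{n,q}\int_W\int_{G^q_{u^\perp}}\phi(x,E\oplus\R u)\,iJ(\tau_\xi,E)\,dE\,d\xi,
\end{equation}
and likewise with $\mu_P^\abs$ and $|iJ|$.
\end{theorem}
\begin{proof}
By Lemma \ref{Injective}, for almost all $P$,
$$\int\phi\,d\mu_P=\frac12\int_P\sum_{\xi\in W_P\text{ over }y}\phi(x,P)\,\iota_P(\xi)\,d\Ha^q(y).$$
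Apply Proposition \ref{Exchange} to the positive and negative parts of $\phi\,\iota_P$. Both integrals are finite because $J$ is bounded. Since $\iota_P|J|=iJ$ and $c_{n,q}s_q/2s_{n-1}=a_{n,q}$, we obtain (\ref{Flag}). The absolute case is identical. The first formula is the case $\phi=\mathbf 1_U(x)$.
\end{proof}

We now identify the weight. The first statement shows that Theorem \ref{Global}, applied to the currents $T^S$, contains the main theorem of \cite{Du}. Note that $D_S$ is a null set.

\begin{lemma}\label{SameWeight}
Let $T=T^S$ and let $(x,u)\in M_S\setminus D_S$, with $u\in P$ and $J((x,u),P)\ne0$. Then $L=x+P^\perp+\R u$ is transverse to $S$ at $x$, and $\iota_P(x,u)$ is the stratified Morse index ${\rm ind}(-u^*,X\cap L,x)$. Thus $\alpha_P$ is the weight of \cite{Du}.
\end{lemma}
\begin{proof}
Add $\epsilon\pi_Nw$ to the first component of (\ref{param}). Up to a fixed positive factor, the determinant defining $J$ becomes $\epsilon^{\dim N}$ times the determinant on $P^\perp$ of the quadratic form of $K\pi_{T_xS}+\epsilon^{-1}\pi_N$. Let $\epsilon\to0$. The limit vanishes unless $\pi_N$ maps $P^\perp$ onto $N$, which means that $L$ is transverse to $S$. In that case it is a positive multiple of the determinant of the quadratic form of $K$ on $P^\perp\cap T_xS$.

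This form is the Hessian of $-u^*$ on $S\cap L$, so $\sgn J$ is the tangential Morse index. A normal slice to $S$ can be chosen inside $L$, so $i(x,u)$ is the normal Morse index on $X\cap L$.
\end{proof}

\begin{proposition}\label{Morse}
Let $X$ be a WDC set and $T=N(X)$. For almost all $P$, almost all $y\in\Delta_P$ and almost all unit vectors $v\in P$, the following holds. Let $L=y+P^\perp+\R v$, and let $x,\nu$ be as in Lemma \ref{Injective}, with $\langle\nu,v\rangle>0$. Then, for almost all small $\delta>0$,
$$\iota_P(x,\nu)=\chi\big(X\cap L\cap\{v^*\ge v^*(y)-\delta\}\big)-\chi\big(X\cap L\cap\{v^*\ge v^*(y)+\delta\}\big).$$
\end{proposition}
\begin{proof}
For $q=0$ this follows from (\ref{NC}), so let $q\ge1$. Consider the affine spaces $L=y'+H$, where $Q\in G_n^q$, $H=Q^\perp$ and $y'\in Q$. They form a manifold of dimension $n+(q-1)(n-q)$. By (W3), those for which some $(x,u)\in\mathcal N$ has $x\in L$ and $u\in Q$ form a set of dimension at most $n-1+(q-1)(n-q)$. For the others, $f_{|L}$ is an aura for $X\cap L$, by compactness and the inclusion $\partial(f_{|L})\subset\pi_H\partial f$.

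For almost all $y'$, the image under $(x,\zeta)\mapsto(x,\pi_H\zeta)$ of the slice of $\D(f)$ at $\pi_Qx=y'$ has the properties which characterize $\D(f_{|L})$ in (W1). Slicing commutes with restriction, push-forward and, up to sign, boundary. So by (W2), $N(X\cap L)$ is, up to a universal sign, the image under $u\mapsto\pi_Hu/|\pi_Hu|$ of the slice of $N(X)$ at $\pi_Qx=y'$.

Formula (\ref{NC}) for $X\cap L$ therefore counts the points of $W$ in a fiber of
$$(x,u)\mapsto(\pi_Qx,\ \pi_Hu/|\pi_Hu|),$$
each with multiplicity $i$ times the sign of the Jacobian. This map pulls the volume form back to $\pm|\pi_Hu|^{q-n}\omega_Q$. Put $P=Q\oplus\R v$. On the fiber over $(y',v)$ we have $\pi_{u^\perp}Q=P\cap u^\perp$. By (\ref{omega}), for almost all $(Q,y',v)$ and almost all $t$,
$$\chi(X\cap L\cap\{v^*\ge t\})=\sum\iota_P(x,u),$$
a finite sum over the $(x,u)\in W_P$ with $\pi_Qx=y'$, $\langle u,v\rangle>0$ and $v^*(x)\ge t$. The universal sign is fixed by the case of a ball.

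For almost all $(P,v)$, the exceptional $y'$ form a null subset of $Q$. By the area formula, the points $y\in\Delta_P$ with $\langle\nu,v\rangle\ne0$ and $\pi_Qy$ exceptional form an $\Ha^q$-null set. By Fubini's theorem, the last formula thus holds with $y'=\pi_Qy$ for almost all $P$, $y$ and $v$. The terms with $v^*(x)=v^*(y)$ are those over $y$, and Lemma \ref{Injective} leaves only $\iota_P(x,\nu)$.
\end{proof}

\section{Densities of curvature measures and of polar images}
We consider two cases: either $T$ is definable, or $T=N(X)$ for a WDC set $X$ containing $0$. In the second case we take $W$ inside the support of $T$, and an aura $f=g-h$ with $g(0)=h(0)=0$. As $r\to0$, the convex functions $g_r(x)=g(rx)/r$ and $h_r(x)=h(rx)/r$ converge locally uniformly to the support functions $g_0$ and $h_0$ of $\partial g(0)$ and $\partial h(0)$.

We first show that generic polar images define germs.

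\begin{lemma}\label{Germ}
In both cases, for almost all $P$ there is an integer $j\ge1$ such that $|\pi_Px|\ge|x|/j$ for all $x\in\Sigma_P\cap B_{1/j}$.
\end{lemma}
\begin{proof}
We may assume $q\le n-2$. Let $Z$ be the set of limits $(e,u)$ of sequences $(x_l/|x_l|,u_l)$, with $(x_l,u_l)\in W$ and $0\ne x_l\to0$. We claim that $Z$ has Hausdorff dimension at most $n-2$.

In the definable case, $Z\times\{0\}$ lies in the frontier of $\{(x/|x|,u,|x|):(x,u)\in W,\ x\ne0\}$. In the WDC case, $u_l$ is the direction of a vector $a_l-b_l$ of length at least $c$, with $a_l\in\partial g(x_l)$ and $b_l\in\partial h(x_l)$. In the limit, $u$ is the direction of a vector $a-b\ne0$, with $a\in\partial g_0(e)$, $b\in\partial h_0(e)$ and $g_0(e)=h_0(e)$. So $[a,b]$ lies in the face with outer normal $e$ of the convex hull of $\partial g(0)\cup\partial h(0)$. The claim follows from (W4), applied to the sum of this hull and $B_1$.

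If the conclusion fails for $P$, then $u\in P$ and $e\perp P$ for some $(e,u)\in Z$. Such $P$ form a set of dimension at most $n-2+q(n-2-q)=\dim G-1$.
\end{proof}

Let $j(P)$ be the least such integer. The weighted density ratio of the germ of the polar image is
$$\theta_r(P)=\frac1{b_qr^q}\int_{\pi_P(\Sigma_P\cap B_{1/j(P)})\cap B_r}\alpha_P\,d\Ha^q.$$
Replacing $B_{1/j(P)}$ with a smaller ball does not change it for small $r$. We define $\theta_r^\abs$ likewise.

Let $T_r$ be the image of $T$ under $(x,u)\mapsto(x/r,u)$. Then $\mu_P(T_r,U)=r^{-q}\mu_P(T,rU)$, and similarly for $\Lambda_q$. For $R\ge1$ and any Legendrian current $T$, set
$$F_R(T,P)=\mu_P\big(T,\{|x|\le R,\ |\pi_Px|\le1\}\big),$$
$$\mathbf M_R(T)=\int_{W\cap\{|x|\le R\}}|i|\,d\xi,\qquad\delta_R(T)=\int_{W\cap\{|x|\le R\}}|i|\dist\big((x,0),\tau_\xi\big)\,d\xi.$$
The last quantity measures how far $T$ is from being conical. By Lemma \ref{Germ},
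\begin{equation}\label{thetaF}
b_q\theta_r(P)=F_R(T_r,P)\qquad\text{if }j(P)\le R\text{ and }r\le R^{-2}.
\end{equation}

For $q\ge1$, take a unit vector $e\in\R^{n-1}$ and a uniformly distributed $E\in G^q_{n-1}$. Let $\gamma$ be the law of $t=|\pi_Ee|$, multiplied by $t^2$ and normalized to be a probability measure. If $q=n-1$, it is the unit mass at $1$. Otherwise, under $\gamma$ the variable $t^2$ has the beta law with parameters $\frac q2+1$ and $\frac{n-1-q}2$. In either case,
\begin{equation}\label{beta}
\int t^{-q}\,d\gamma(t)=c_{n,q}.
\end{equation}

\begin{lemma}\label{Cone}
Let $q\ge1$, $R\ge1$ and $\epsilon>0$. There is a constant $C$ such that, for every Legendrian current $T$,
$$\Big|c_{n,q}\int_GF_R(T,P)\,dP-\int\Lambda_q\big(T,B_{\min(R,1/t)}\big)\,d\gamma(t)\Big|\le\epsilon\,\mathbf M_R(T)+C\delta_R(T).$$
The same holds for the absolute versions.
\end{lemma}
\begin{proof}
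By (\ref{Flag}), the difference is $a_{n,q}\int_{W\cap\{|x|\le R\}}i\,\mathcal E(x,u,\tau_\xi)\,d\xi$, where
$$\mathcal E(x,u,\tau)=\int_{G^q_{u^\perp}}\Big(\mathbf 1_{\{|\pi_{E\oplus\R u}x|\le1\}}-\gamma\{t:t|x|\le1\}\Big)J(\tau,E)\,dE.$$
This is a bounded function on the compact set of triples with $|x|\le R$ and $\tau$ an oriented Lagrangian subspace of $u^\perp\times u^\perp$. It vanishes for $|x|\le1$, and identically if $q=n-1$. Let $q\le n-2$.

Suppose that $(x,0)\in\tau$ and $x\ne0$, and set $e=x/|x|$. Then $e\perp u$. As $\tau$ is Lagrangian, $\tau=\R(e,0)\oplus\tau'$ with $\tau'\subset V'\times V'$, where $V'=u^\perp\cap e^\perp$. By Lemma \ref{LinAlg}(1), $J(\tau,E)=t^2J(\tau',E\cap V')$ with $t=|\pi_Ee|$. The variables $t$ and $E\cap V'$ are independent, by invariance under $O(V')$. Since $|\pi_{E\oplus\R u}x|=t|x|$, we get $\mathcal E(x,u,\tau)=0$.

The law of $t$ has no atoms, so $\mathcal E$ is continuous at such triples. By compactness, $|\mathcal E|\le\epsilon+C\dist((x,0),\tau)$. The proof for $|J|$ is the same.
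\end{proof}

\begin{proposition}\label{BlowUp}
In the WDC case, there is a Legendrian current $T_0$, invariant under all the maps $(x,u)\mapsto(x/r,u)$, such that for $q\ge1$ and $R\ge1$, as $r\to0$,
$$\Lambda_q(T_r,B_1)\to\Lambda_q(T_0,B_1)\quad\text{and}\quad F_R(T_r,\cdot)\to F_R(T_0,\cdot)\ \text{ in }L^1(G).$$
\end{proposition}
\begin{proof}
\emph{Step 1: convergence of the currents.} For $r\ge0$, let $f_r=g_r-h_r$, and let $\mathcal M_r$ be the Monge-Amp\`ere measure of $g_r+h_r+|x|^2/2$. Then $\mathcal M_r\to\mathcal M_0$ weakly. If $A$ and $B$ are symmetric matrices with $-B\le A\le B$, then
$$\det(I+A^2)^{1/2}=|\det(I+\sqrt{-1}A)|\le2^n\det(I+B),$$
as one sees by multiplying on both sides by $(I+B)^{-1/2}$. Apply this to the Hessians of mollifications of $f_r$ and $g_r+h_r$. By compactness and the uniqueness in (W1), the gradient graphs of the mollifications converge to $\D(f_r)$. So the mass of $\D(f_r)$ over a Borel set $U$ is at most $2^n\mathcal M_r(U)$. Since the $f_r$ are locally uniformly Lipschitz and $\nabla f_r\to\nabla f_0$ in $L^1_\loc$, the same argument gives $\D(f_r)\to\D(f_0)$.

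Let $\psi(\zeta)$ be smooth, equal to $0$ for $|\zeta|\le c/3$ and to $1$ for $|\zeta|\ge c/2$. For a test form $\omega$ supported over $\{f<c\}$, (W2) gives
$$\pm T(\omega)=\big(\D(f)\llcorner(X\times\R^n)\big)(d\psi\wedge\mathbf n^*\omega+\psi\,\mathbf n^*d\omega)=\D(f)(d\psi\wedge\mathbf n^*\omega).$$
Indeed the term in $d\omega$ vanishes by the area formula, because $\Ha^n(\mathcal N)=0$, and $d\psi$ vanishes on the support of $\D(f)$ over $\{0<f<c\}$.

The same identity, with the same $\psi$, holds for $T_r$ and $f_r$ over $r^{-1}\{f<c\}$. Hence $T_r$ converges weakly, and over any bounded set its mass measure is eventually at most $C\mathcal M_r$. The limit $T_0$ is a locally integral Legendrian cycle. It is invariant under dilations because the whole family converges.

\emph{Step 2: no concentration on spheres.} The function $g_0+h_0$ is the support function of a compact convex set. The subdifferential of $g_0+h_0+|x|^2/2$ at $x$ consists of points at distance $|x|$ from this set. So $\mathcal M_0$ gives no mass to any sphere $|x|=s>0$. It follows that
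\begin{equation}\label{Shell}
\lim_{\eta\to0}\limsup_{r\to0}\big(\text{mass of }T_r\text{ over }\{s-\eta\le|x|\le s+\eta\}\big)=0,
\end{equation}
and that $T_0$ has no mass over the sphere. This proves the claim on $\Lambda_q$.

\emph{Step 3: convergence in $L^1$.} If $q=n-1$, then $G$ is a point and $F_R(T,P)=\Lambda_q(T,B_1)$. So let $q\le n-2$. For a smooth compactly supported $\phi(x,P)$, set $\Phi_r(P)=\int\phi\,d\mu_P(T_r,\cdot)$. By (\ref{Flag}), the integral of $\Phi_r$ against a continuous function is the value of $T_r$ on a fixed continuous form. So $\Phi_r\to\Phi_0$ as distributions.

Let $\widetilde T_r$ be the inverse image of $T_r$ in the bundle of triples $(x,u,P)$ with $u\in P$ and $P$ oriented. Locally it is the product of $T_r$ and the fiber, so it is a cycle whose mass is locally bounded uniformly in $r$. Let $\beta$ be the $q$-form $\det_P(u,\pi_Pa_1,\ldots,\pi_Pa_q)$, where the $a_l$ are the $x$-components of its arguments. On the tangent spaces of $\widetilde T_r$, the form $\beta\wedge dP$ is the determinant of (\ref{Jac}). So, for a smooth vector field $Y$ on $G$, (\ref{Flag}) gives
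$$\int_G\Phi_r\operatorname{div}Y\,dP={\rm cst}\,\widetilde T_r\big(\phi\beta\wedge d(Y\lrcorner\,dP)\big)=\pm{\rm cst}\,\widetilde T_r\big(d(\phi\beta)\wedge(Y\lrcorner\,dP)\big).$$
This is at most $C\sup|Y|$. Thus the $\Phi_r$ are bounded in $BV(G)$, which embeds compactly in $L^1(G)$, and $\Phi_r\to\Phi_0$ in $L^1$.

Finally, choose $0\le\phi\le1$ equal to the indicator function of $\{|x|\le R,\ |\pi_Px|\le1\}$ outside the set
$$A_\eta=\big\{\big||x|-R\big|\le\eta\big\}\cup\big\{|x|\le R,\ \big||\pi_Px|-1\big|\le\eta\big\}.$$
By (\ref{Flag}), $\|\Phi_r-F_R(T_r,\cdot)\|_{L^1}$ is at most a constant times the integral, for the mass measure of $T_r$, of the probability $p_\eta(x,u)$ that $(x,E\oplus\R u)\in A_\eta$. The functions $p_\eta$ are upper semicontinuous, and decrease to $0$ as $\eta\to0$ wherever $|x|\notin\{1,R\}$. By Dini's theorem and (\ref{Shell}), the upper limit of the error as $r\to0$ tends to $0$ with $\eta$. So does the error for $r=0$.
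\end{proof}

\begin{theorem}\label{Local}
Let $T$ be the normal cycle of a WDC set containing $0$, or a definable Legendrian current. As $r\to0$, the functions $\theta_r$ converge in measure on $G$ to an integrable function $\Theta$, and
$$\lim_{r\to0}\frac{\Lambda_q(T,B_r)}{b_qr^q}=\int_G\Theta(P)\,dP.$$
In the definable case the convergence holds for almost every $P$, and the same statements are true for $\theta_r^\abs$ and $\Lambda_q^\abs$.
\end{theorem}
\begin{proof}
If $q=0$, then $\theta_r(P)\to\mu_P(T,\{0\})$, and we apply Theorem \ref{Global} to $U=\{0\}$. Let $q\ge1$. We will prove the following:
\begin{itemize}
\item[(a)] $\Lambda_q(T_r,B_1)$ has a limit $\lambda$ as $r\to0$;
\item[(b)] $F_R(T_r,\cdot)$ has a limit $F_R$ in $L^1(G)$, and the $F_R$ are dominated by an integrable function;
\item[(c)] $c_{n,q}\int_GF_R\,dP=\lambda\int\min(R,1/t)^q\,d\gamma(t)$.
\end{itemize}
This is enough. By (\ref{thetaF}), $F_R(P)$ is independent of the integer $R\ge j(P)$. Call it $b_q\Theta(P)$. Then $\theta_r\to\Theta$ in measure. Letting $R\to\infty$ in (c) and using (\ref{beta}), we get $b_q\int\Theta\,dP=\lambda$.

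Let $W_r$ be the carrier of $T_r$, and define $\Psi(r,x,u)=(x/r,u)$ on $]0,1[\times W$. The area formula gives, for any Legendrian current,
\begin{equation}\label{Sweep}
\int_0^1\int_{W_r\cap\{|x|\le R\}}\dist\big((x,0),\tau_\xi\big)\,d\xi\,\frac{dr}r=\int_{\{|x|\le R\}}\#\Psi^{-1}(\xi)\,d\Ha^n(\xi),
\end{equation}
where $\tau_\xi$ is the tangent space of $W_r$. Removing a null set from the domain of $\Psi$ changes neither side.

\emph{The WDC case.} Apply (\ref{Sweep}) to $T_0$, with a carrier on which $i\ne0$. By invariance, $\Psi$ maps almost every point into this carrier, which is $\Ha^n$-null. Hence $\delta_R(T_0)=0$, and the difference in Lemma \ref{Cone} vanishes for $T_0$. The measures $\Lambda_q(T_0,-)$ and $\Lambda^\abs_q(T_0,-)$ are homogeneous of degree $q$. So Proposition \ref{BlowUp} gives (a), (c) and the convergence in (b). The $F_R$ are dominated by $\mu_P^\abs(T_0,\{|\pi_Px|\le1\})$. By the absolute version of Lemma \ref{Cone} and (\ref{beta}), the integral of this function is $\Lambda_q^\abs(T_0,B_1)<\infty$.

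\emph{The definable case.} For $Q\in G_P^q$ and $y\in Q$, let $\mathcal S(Q,y,r)$ be the sum of $\iota_P$ over the isolated points of $\{(x,u)\in W_P:\pi_Qx=ry\}$ that satisfy $|x|\le Rr$ and $|\pi_Px|\le r$. For almost all $P$ we have $\dim W_P\le q$, and the Cauchy-Crofton formula in $P$ gives
$$F_R(T_r,P)={\rm cst}\int_{G_P^q}\int_{Q\cap B_1}\mathcal S(Q,y,r)\,dy\,dQ.$$
The integer $\mathcal S$ is a definable function of $(P,R,Q,y,r)$. It is therefore bounded, and it is constant for small $r$ when the other variables are fixed. This proves (b), with pointwise convergence and a constant bound. Taking $R=1$ and using Theorem \ref{Global} gives (a).

The right-hand side of (\ref{Sweep}) is finite, since its integrand is essentially bounded and vanishes outside a bounded definable set of dimension at most $n$. So $\delta_R(T_{r_l})\to0$ along some sequence $r_l\to0$. The masses $\mathbf M_R(T_r)$ are bounded, by Subsection \ref{Def}. Lemma \ref{Cone} along this sequence gives (c). The absolute case is proved in the same way.
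\end{proof}

\begin{remark}\label{NoLimit}
The limit in Theorem \ref{Local} need not exist for a set with a normal cycle. We use an oscillating function of the kind found in \cite{To}. In $\R^3$, let $\rho=|(x_1,x_2)|$, $a(\rho)=2+\sin\log|\log\rho|$ and
$$X=\{0\le x_3\le x_1a(\rho),\ \rho\le1/10\}.$$
Choose critical points $\rho_l\to0$ of $a$, and define $X_l$ in the same way with $a_l(\rho)=a(\max(\rho,\rho_l))$. These sets are transversal intersections of $C^{1,1}$ domains, so they have positive reach.

The Hessians of $x_1a_l(\rho)$ are uniformly $O(1/(\rho|\log\rho|))$, and this bound is square integrable. The normals along the edge $x_1=x_3=0$ lie in a fixed great circle. So the mass of $N(X_l)$ over $B_\epsilon$ tends to $0$ with $\epsilon$, uniformly in $l$, and $N(X_l)$ converges in mass. A half-space whose boundary misses $0$ meets $X$ and $X_l$ in homeomorphic sets for large $l$. Hence the limit is $N(X)$.

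The faces contribute $o(r)$ to $\Lambda_1(X,B_r)$, and the edge gives
$$\frac{\Lambda_1(X,B_r)}{2r}=\frac{\pi-\arctan a(r)}{2\pi}+o(1),$$
which has no limit.
\end{remark}

\section{Densities of polar images along strata}
Let $X$ and $S$ be as in Subsection \ref{Def}, and let $z\in X$. By Lemma \ref{SameWeight}, the localized polar length $L_q^\loc(X,S,z)$ of \cite{Du} is the number $\int_G\Theta\,dP$ attached to $T^S$ at $z$. By Theorem \ref{Local}, it is the $q$-density of $\Lambda_q(T^S,-)$ at $z$.

\begin{definition}
The \emph{mean polar multiplicity} $m_q(S,z)$ is the mean over $P\in G$ of the unweighted $q$-density at $\pi_Pz$ of the polar image of the germ $(S,z)$.
\end{definition}

By the absolute case of Theorem \ref{Local}, $m_q(S,z)$ is the $q$-density at $z$ of $\Lambda_q^\abs$ for the current $M_S$ with multiplicity $1$.

Lipschitz stratifications were introduced by Mostowski \cite{Mo}. They exist for compact subanalytic sets \cite{Pa} and in polynomially bounded structures \cite{NV2}. We use only their extension property \cite{Mo,Pa}: on compact sets, a Lipschitz vector field on a skeleton, tangent to the strata, extends to a Lipschitz vector field on $X$ tangent to the strata, and the flow of such a field preserves the strata.

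\begin{lemma}\label{Degree}
Let $(V_\lambda)$ and $(M_\lambda)$ be definable families of oriented $C^1$ submanifolds of dimension $d\ge1$ in a fixed Euclidean ball. Let $(\omega_\lambda)$ be a definable family of $d$-forms whose coefficients are uniformly bounded and uniformly Lipschitz on this ball. There is a constant $C$ such that
$$\Big|\int_{V_\lambda}\omega_\lambda-\int_{h(V_\lambda)}\omega_\lambda\Big|\le C\eta$$
whenever $h$ is an orientation preserving homeomorphism of $V_\lambda$ onto an open subset of $M_\lambda$ with $|h-{\rm id}|\le\eta\le1$. The map $h$ need not be definable.
\end{lemma}
\begin{proof}
We drop $\lambda$. We may assume that $\omega=\phi\,p^*dy$, where $p$ is a coordinate projection onto $\R^d$ and $\phi\ge0$.

Suppose first that $\phi=1$. Each integral is then the integral over $y$ of a signed number of points of $p^{-1}(y)$, and these numbers are uniformly bounded for almost all $y$. If $\dist(y,p(\overline V\setminus V))>\eta$, the set $\{\xi\in V:|p(\xi)-y|\le\eta\}$ is compact. The linear homotopy then shows that $p_{|V}$ and $p\circ h$ have the same degree at $y$. So the two numbers agree for almost all such $y$. The remaining $y$ form a set of volume at most $C\eta$, since $\dim(\overline V\setminus V)<d$.

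In general, apply this to the sets $V\cap\{\phi>s\}$ and integrate over $s>0$. We find that $\int_V\omega$ is within $C\eta$ of $\int_{h(V)}(\phi\circ h^{-1})\,p^*dy$. It remains to note that $|\phi\circ h^{-1}-\phi|\le C\eta$ and that $M$ has bounded volume.
\end{proof}

\begin{theorem}\label{Lip}
Suppose that the stratification of $X$ is a Lipschitz stratification. For every stratum $S$ with $d_S<n$ and every $q$, the functions $L_q^\loc(X,S,-)$, $L_q^\loc(\overline S,S,-)$ and $m_q(S,-)$ are locally Lipschitz on every stratum.
\end{theorem}
\begin{proof}
Fix a point of a stratum $S_0$ and a chart of $S_0$ around it. Cut off the coordinate vector fields, and extend them to compactly supported Lipschitz fields on $\R^n$ that are tangent to the strata. For $z,z'\in S_0$ near the point, the flow $\Phi_s$ of a linear combination of these fields preserves the strata and satisfies $\Phi_1(z)=z'$. By Gronwall's lemma,
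$${\rm Lip}(\Phi_s-{\rm id})\le\eta:=C|z-z'|\qquad\text{for }|s|\le1.$$
We may assume $0<\eta<1/10$.

Let $x$ lie in a stratum $S'$. Difference quotients along curves show that each unit vector of $T_xS'$ is within $\eta$ of $T_{\Phi_s(x)}S'$. So projecting a unit normal $u$ at $x$ onto the normal space at $\Phi_s(x)$, and normalizing, gives a unit normal $u_s$ with $|u_s-u|\le2\eta$. On $M_S$, the maps $h_s(x,u)=(\Phi_s(x),u_s)$ form an isotopy of homeomorphisms starting at the identity. In particular they preserve the orientation.

Suppose that $h_s(x,u)\in D_S$ for some $s\in[0,1]$. This point is a limit of unit normals to another stratum. Transport these normals by $\Phi_{-s}$ as above and pass to a limit. By Whitney's condition (a), we obtain $(x,u')\in D_S$ with $|u'-u|\le4\eta$. Hence $i(h_1(x,u))=i(x,u)$ whenever there is no such $u'$.

Let $M_{z,r}$ and $D_{z,r}$ be the images of $M_S$ and $D_S$ under $(x,u)\mapsto((x-z)/r,u)$, intersected with $\{|x|<2\}$. Then $h_1$ induces an open embedding $h$ of $M_{z,r}\cap\{|x|<1\}$ in $M_{z',r}$, with $|h-{\rm id}|\le3\eta$. Fix $Q\in G_n^q$, a sign $\sigma$, and one of the finitely many values $j$ of $i$. Put $\omega=\sigma(1-|x|)_+\,\omega_Q$ and
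$$I(z)=\int_{M_{z,r}\cap\{i=j\}}\big(\omega(\tau_\xi)\big)_+\,d\xi,$$
$$V=\{\xi\in M_{z,r}:i(\xi)=j,\ \omega(\tau_\xi)>0,\ \dist(\xi,D_{z,r})>4\eta\}.$$
The sets $V$ are open in $M_{z,r}$ and form a definable family, and $i=j$ on $h(V)$. The set $D_{z,r}$ is covered by $C\eta^{2-n}$ balls of radius $\eta$, so its $4\eta$-neighborhood in $M_{z,r}$ has volume at most $C\eta$. By Lemma \ref{Degree},
$$I(z')\ge\int_{h(V)}\omega\ge\int_V\omega-C\eta\ge I(z)-C'\eta.$$
By symmetry $|I(z)-I(z')|\le C'\eta$, uniformly in $r$ and $Q$.

The variables $|\pi_{Q^\perp}u|$ and $\pi_{u^\perp}Q$ are independent, so (\ref{omega}) gives
$$\int_{G_n^q}(\sigma\omega_Q(\tau))_+\,dQ={\rm cst}\int_{G_{u^\perp}^q}(\sigma J(\tau,E))_+\,dE.$$
Each function in the statement is the density of a curvature measure $\Lambda$ defined on $M_S$, with integrand $iJ$, $J$ or $|J|$ respectively. The number
$$r^{-q}\int(1-|x-z|/r)_+\,d\Lambda(x)$$
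is therefore a fixed linear combination, over $j$ and $\sigma$, of the means of $I(z)$ over $Q$. So it is Lipschitz in $z$, uniformly in $r$. As $r\to0$, it tends to $b_q/(q+1)$ times the density.
\end{proof}

We turn to the question at the end of \cite{Du}. It concerns the continuity of $L_k^\loc(\overline S,S,-)$ along a stratum $S_0\subset\overline S$, for $d_{S_0}<k\le d_S$. In depth one this term equals the full sum $L_k^\loc(\overline S,-)$, whose regularity is known in any depth. The term vanishes when $d_S-k$ is odd. When $k=d_S$ it is the density of $\overline S$, to which \cite{NV} applies. In all the other cases, continuity fails.

\begin{theorem}\label{Jump}
Let $1\le m<k<d$, with $d-k$ even. There is a closed semi-algebraic set $\overline S=S\sqcup S'\sqcup S_0$ in $\R^{d+1}$, with connected analytic strata of dimensions $d$, $d-1$ and $m$, such that:
\begin{enumerate}
\item the stratification satisfies Verdier's condition $(w)$, hence Whitney's condition $(b)$, and it is locally bi-Lipschitz trivial along $S_0$;
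\item $L_k^\loc(\overline S,S,-)$ vanishes on a hyperplane of $S_0$, and is a nonzero constant on the rest of $S_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $p=d-k$, and take coordinates $(t,s,y,w)\in\R^m\times\R^{k-m}\times\R^p\times\R$. For a real number $a$ to be chosen, set
$$\rho=|(s,y)|,\qquad\lambda=\frac{t_1^4}{t_1^4+\rho^2},\qquad\zeta=\frac y{\rho^2},\qquad\phi(\zeta)=(1+|\zeta-ae_1|^2)^{-2p}.$$
The function $F=\rho^2\lambda\,\phi(\zeta)$ is rational and regular for $\rho>0$, and extends continuously by $0$. Let
$$S=\{w=F,\ y_1>0\},\quad S'=\{w=F,\ y_1=0,\ \rho>0\},\quad S_0=\{\rho=w=0\}.$$

Let $\Omega=(1+|\zeta|)^{-4p}$. View $F$ first as a function of the independent variables $t_1$, $\rho^2$ and $y$. It is $O(\rho^2\Omega)$. Each derivative in $\rho^2$ or $y$ costs a factor $\rho^{-2}$, and each derivative in $t_1$ a factor $\rho^{-1/2}$. By the chain rule, for $\rho\le1$,
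\begin{gather*}
\nabla_{t,s}F=O(\rho\,\Omega),\qquad\nabla_yF=\lambda\nabla\phi(\zeta)+O(\rho\,\Omega),\\
D^2_{yy}F=\rho^{-2}\lambda D^2\phi(\zeta)+O(\rho^{-1}\Omega),
\end{gather*}
and all the other second derivatives are $O(\rho^{-1}\Omega)$.

The vectors $\partial_{t_l}+(\partial_{t_l}F)\partial_w$ are tangent to $S$ and $S'$, and $\partial_{t_l}F=O(\rho)$. This is condition $(w)$ along $S_0$. It also holds along $S'$, because $S\cup S'$ is an analytic manifold with boundary. As $F$ is locally Lipschitz, $w\mapsto w-F$ is a locally bi-Lipschitz trivialization along $S_0$. This proves (1).

Since $p$ is even, $L_k^\loc(\overline S,S,z)$ is a nonzero constant times the $k$-density at $z$ of the measure $\sigma_p\,d\Ha^d$ on $S$, where $\sigma_p$ is the $p$-th elementary symmetric function of the principal curvatures. With respect to $dt\,ds\,dy$, this measure is a linear combination of the $p\times p$ minors of $D^2F$, whose coefficients are smooth functions of $\nabla F$. When $\nabla_{t,s}F=0$, the coefficient of $\det D_{yy}^2F$ is $(1+|\nabla_yF|^2)^{-(p+1)/2}$, as one sees on cylinders. So the measure is
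$$\rho^{-2p}\big(K_\lambda(\zeta)+O(\rho\,\Omega)\big)\,dt\,ds\,dy,\qquad K_\lambda=\frac{\lambda^p\det D^2\phi}{(1+\lambda^2|\nabla\phi|^2)^{(p+1)/2}}=O(\Omega).$$
Set $\mathcal K(\lambda)=\int_{\zeta_1>0}K_\lambda\,d\zeta$. This function is continuous and $\mathcal K(0)=0$.

We integrate over the ball of radius $r$ about $z\in S_0$. Where $|y|\ge\rho^{3/2}$ we have $\Omega\le\rho^{2p}$, so this region contributes $O(r^d)=o(r^k)$. Where $|y|\le\rho^{3/2}$, the ratio $\rho/|s|$ tends to $1$ uniformly as $r\to0$. Substituting $y=|s|^2\zeta'$, dominated convergence shows that the integral in $y$ over this region is
$$\mathcal K\Big(\frac{t_1^4}{t_1^4+|s|^2}\Big)+o(1),$$
uniformly in $(t,s)$, and that the integral of the absolute value is bounded. In this region $|y|+|w|=O(r^{3/2})$. So, up to $o(r^k)$, the total is the integral of the last expression over the $k$-dimensional ball of radius $r$ about $z$ in the variables $(t,s)$.

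If $t_1(z)\ne0$, the argument of $\mathcal K$ tends to $1$, and the density is $\mathcal K(1)$. If $t_1(z)=0$, the argument is at most $r^4/|s|^2$, and the density is $0$.

It remains to choose $a$. Let $K$ be the function $K_1$ for $a=0$. It is radial, continuous and integrable, and $K(0)\ne0$. For general $a$ we have $\mathcal K(1)=\int_{\zeta_1>-a}K\,d\zeta$. If this vanished for all $a$, the Fourier transform of $K$ would vanish on an axis, hence everywhere by radial symmetry. So $\mathcal K(1)\ne0$ for some $a$.
\end{proof}

\end{document}
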